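\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\sP}{\#\mathsf{P}}
\newcommand{\GapP}{\mathsf{GapP}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\SPP}{\mathsf{SPP}}
\newcommand{\sg}{\mathfrak S}
\newcommand{\F}{\mathbb F}
\newcommand{\can}{\operatorname{can}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{conditions}[theorem]{Conditions}
\newtheorem{example}[theorem]{Example}

\title[Orbit counting and its combinatorial interpretations]
{Orbit counting for permutation groups and its combinatorial
interpretations.\\ Dividing by the order of the group.}
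\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burnside's lemma expresses a number of orbits as the quotient of a $\sP$
function by the order of the group. We show that, for a permutation group
acting on strings, this division can be replaced by one subtraction. In
particular the numbers of orbits on subsets, of conjugacy classes and of
double cosets of an arbitrary permutation group are in $\GapP$, and all
their sufficiently large multiples are in $\sP$.

The subtracted term is explicit, and can sometimes be absorbed. We deduce
that, for every permutation group $G$ of degree $n$, the number of orbits on
colourings with $q\geq 8n^2$ colours is in $\sP$, as is the number of
conjugacy classes of $A\wr G$ when $A$ has $q$ classes. So are the numbers of
unlabelled regular graphs, of Eulerian graphs and of two-graphs on $n$
vertices. Whether the number of conjugacy classes of every permutation group
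is in $\sP$, as asked by Pak and Zhang, remains open.
\end{abstract}

\maketitle

\section*{Introduction}

In~\cite{Pak24}, Pak develops the view that a counting function has a
\emph{combinatorial interpretation} when it belongs to $\sP$, that is, when it
counts objects which can be recognized in polynomial time. Numbers of orbits
are a basic test of this view. If a group $G$ acts on a set $X$, then
\begin{equation}\label{eq.burnside}
  |G|\cdot|X/G|=|Y|,\qquad\text{where } Y:=\{(x,g)\in X\times G : gx=x\}.
\end{equation}
The elements of the \emph{Burnside set} $Y$ are easy to recognize. However,
neither $\sP$ nor the class $\GapP$ of differences of $\sP$ functions is known
to be closed under exact division.

Pak and Zhang~\cite{PZ26} recently began a systematic study of this
difficulty. We consider it for a permutation group $G$, given by generators,
which permutes the positions of an easily recognized set $X$ of strings. This
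covers P\'olya enumeration, unlabelled structures, double cosets, and the
number $k(G)$ of conjugacy classes. Four conditions on a family of such
actions are relevant.

\begin{conditions}\leavevmode
  \begin{enumerate}
  \item[(CF)] a canonical element of each orbit can be computed in polynomial
    time;
  \item[(CI)] $|X/G|$ is in $\sP$;
  \item[(LM)] $c\,|X/G|$ is in $\sP$, uniformly for all integers $c$ above a
    threshold computable in polynomial time;
  \item[(GP)] $|X/G|$ is in $\GapP$.
  \end{enumerate}
\end{conditions}

Each condition implies the next one. The closest earlier results are these.
\begin{itemize}
\item (CF) holds for solvable groups (Babai and Luks~\cite{BL83}). For
  arbitrary groups it would put graph isomorphism in $\mathsf P$, and it is
  known in quasipolynomial time (Babai~\cite{Bab19}).
\item Counting orbits on all binary strings is $\sP$-hard
  (Goldberg~\cite{Gol93}).
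\item $|X/G|$ and $k(G)$ are in $\sP^{\NP}$, and $k(G)$ is in $\sP$ for
  solvable $G$~\cite[Theorems A and B]{PZ26}. Pak and Zhang leave open whether
  $k(G)$ is in $\sP$ in general~\cite[\S1.3]{PZ26}.
\item The bound $\sP^{\NP}$ does not give (GP): this class contains natural
  counting functions which are outside $\GapP$ unless
  $\NP\subseteq\SPP$~\cite[Theorem 5.2]{PZ26}.
\end{itemize}

Our main result is that (LM) and (GP) hold for all permutation groups
(Theorem~\ref{theorem.main}). We then use it to prove (CI) in two situations
where (CF) is not available. We do not prove (CI) in general, so the question
of Pak and Zhang is answered here only in part.

Section~\ref{section.background} recalls the counting classes and the
algorithms that we need.

Section~\ref{section.main} contains the main theorem. One can divide $|Y|$ by
the order of any Sylow subgroup of $G$ without leaving $\sP$. The indices of
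the Sylow subgroups are globally coprime, and so the quotients can be
recombined. This last step is the familiar one from transfer arguments and
from Brauer's induction theorem.

In Section~\ref{section.colours}, we prove (CI) for colourings with at least
$8n^2$ colours under an arbitrary group of degree $n$, and for the conjugacy
classes of the corresponding wreath products
(Theorem~\ref{theorem.colours}).

Section~\ref{section.graphs} concerns unlabelled graphs, for which the
question of a combinatorial interpretation was raised in~\cite{Pak24}. We
prove (CI) for every class of graphs which is recognizable in polynomial time
and contains the connected regular graphs of even degree
(Theorem~\ref{theorem.graphs}).

Two problems are left for future work.

\begin{problem}
  How far can the bound $8n^2$ in Theorem~\ref{theorem.colours} be lowered?
  Do two colours suffice?
\end{problem}

\begin{problem}
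  Is the number of unlabelled $d$-regular graphs on $n$ vertices in $\sP$ as a
  function of both $n$ and $d$?
\end{problem}

\section{On counting classes and permutation group algorithms}
\label{section.background}

\subsection{Counting classes}

We write $[n]:=\{1,\dots,n\}$, and take logarithms in base $2$. The class $\FP$
consists of the integer functions computable in polynomial time. A function of
an input $w$ is in $\sP$ if it counts the words of length polynomial in $|w|$
accepted by a polynomial time test, and $\GapP:=\sP-\sP$. The class $\sP$
contains the nonnegative functions of $\FP$, and is closed under products and
uniform sums. The class $\SPP$ consists of the languages whose characteristic
function is in $\GapP$. See~\cite{FFK94} for these facts. Degrees of groups and
numbers of vertices are always given in unary.

\begin{definition}
  An \emph{orbit problem} assigns to each input $w$ a permutation group $G$ on
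  a finite ordered set $\Omega$, and a $G$-invariant set
  $X\subseteq\{0,1\}^\Omega$, where $(gx)(i):=x(g^{-1}i)$. We require that
  $\Omega$ and generators of $G$ can be listed in polynomial time, and that
  membership in $X$ can be tested in polynomial time.
\end{definition}

\subsection{Algorithms}

A \emph{canonical form} for a group $H$ is a map $\can_H$ on strings which is
constant on $H$-orbits and satisfies $\can_H(x)\in Hx$.

\begin{theorem}\label{theorem.algorithms}
  For permutation groups given by generators, there are deterministic
  algorithms for the following tasks.
  \begin{enumerate}[(a)]
  \item \emph{(Sims; see~\cite{FHL80})} Compute $|H|$, test membership in $H$,
    and find the lexicographically least element of a coset $gH$, in
    polynomial time.
  \item \emph{(Kantor~\cite{Kan85})} Given a prime $p$, compute generators of
    a Sylow $p$-subgroup of $H$, in polynomial time.
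  \item \emph{(Luks~\cite{Luk82}, Babai and Luks~\cite{BL83})} For solvable
    $H$, compute a canonical form $\can_H(x)$ and generators of the stabilizer
    $H_x$ of a string $x$, in polynomial time.
  \item \emph{(Babai~\cite{Bab19})} For arbitrary $H$ of degree $m$, compute a
    canonical form $\can_H(x)$ in time $\exp((\log m)^{O(1)})$.
  \end{enumerate}
\end{theorem}

Kantor's theorem rests on the classification of finite simple groups. A
canonical form may depend on the list of generators. This is harmless, because
our lists are always produced by a fixed deterministic rule.

\section{Dividing by the order of the group}
\label{section.main}

We first divide by the order of a solvable subgroup. An example then shows how
different primes are combined, and the general statement follows.

\subsection{Dividing by the order of a solvable subgroup}

For a solvable subgroup $P$ of $G$, let $Y_P$ be the set of pairs $(x,g)\in Y$
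such that $x=\can_P(x)$ and $g$ is the least element of the coset $gP_x$.

\begin{lemma}\label{lemma.local}
  Given generators of $P$, membership in $Y_P$ can be tested in polynomial
  time. Moreover, $|Y_P|=[G:P]\cdot|X/G|$.
\end{lemma}

\begin{proof}
  The first assertion follows from Theorem~\ref{theorem.algorithms}(a)
  and~(c).

  Let $x\in X$ be the canonical element of its $P$-orbit. Since
  $P_x\leq G_x$, it occurs in exactly $|G_x|/|P_x|$ pairs of $Y_P$. Its
  $P$-orbit has $|P|/|P_x|$ elements $x'$, and all of them satisfy
  $|G_{x'}|=|G_x|$. Hence
  \[
    \frac{|G_x|}{|P_x|}=\frac1{|P|}\sum_{x'\in Px}|G_{x'}|.
  \]
  Summing over the $P$-orbits of $X$ gives $|Y_P|=|Y|/|P|$, and we conclude
  by~\eqref{eq.burnside}.
\end{proof}

Note that the test never computes $G_x$, and never decides whether two strings
lie in the same $G$-orbit.

\subsection{Combining the primes on an example}

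\begin{example}
  Let $G=\sg_3$ act on $X=\{0,1\}^3$, so that $|Y|=24$. The subgroup
  $P_2:=\langle(12)\rangle$ has six orbits, represented by $000$, $111$,
  $001$, $110$, $100$ and $011$. They contribute $3,3,1,1,2,2$ pairs, and
  $|Y_{P_2}|=12$. The subgroup $P_3:=\langle(123)\rangle$ has four orbits,
  each contributing two pairs, and $|Y_{P_3}|=8$. The indices of these
  subgroups are $3$ and $2$. The identity $1=3+2\cdot2-6$ therefore gives
  \[
    |X/G|=|Y_{P_2}|+2\,|Y_{P_3}|-|Y|=4 .
  \]
  The only negative term is a multiple of the Burnside set itself.
\end{example}

\subsection{The general case}

\begin{theorem}\label{theorem.main}
  Consider an orbit problem. Let $c$ and $r$ be nonnegative functions in
  $\FP$, with $r$ at least the number of distinct primes dividing $|G|$. Then
  \[
    c\,|X/G|+r\,|Y|=(c+r|G|)\cdot|X/G|
  \]
  is in $\sP$. In particular, $|X/G|$ is in $\GapP$.
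\end{theorem}

If $G$ is isomorphic to a subgroup of $\sg_n$, one may take $r=n$. Making $c$
part of the input gives (LM), with threshold $n|G|$.

\begin{proof}
  The primes $p$ dividing $|G|$ are at most $|\Omega|$, so they can be listed.
  For each of them, compute a Sylow subgroup $P_p$ by
  Theorem~\ref{theorem.algorithms}(b), and set $m_p:=[G:P_p]$. As $m_p$ is
  prime to $p$, we can compute an integer $a_p$ with
  \[
    0\leq a_p<|P_p| \qquad\text{and}\qquad a_pm_p\equiv c \pmod{|P_p|}.
  \]
  For $p'\neq p$, the index $m_{p'}$ is divisible by $|P_p|$. Thus
  $s:=\sum_p a_pm_p$ is congruent to $c$ modulo each $|P_p|$, hence modulo
  $|G|$. Each term of $s$ is less than $|G|$, so $s\leq r|G|$. It follows that
  $a_0:=(c+r|G|-s)/|G|$ is a nonnegative integer, computable in polynomial
  time. By~\eqref{eq.burnside} and Lemma~\ref{lemma.local},
  \[
    (c+r|G|)\cdot|X/G|=a_0\,|Y|+\sum_p a_p\,|Y_{P_p}|,
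  \]
  and the right-hand side is in $\sP$. For the last assertion, take $c=1$ and
  subtract $r|Y|$.
\end{proof}

Any $\GapP$ function becomes a $\sP$ function after adding a sufficiently large
power of~$2$ (see~\cite{FFK94}). What matters in the next sections is that
Theorem~\ref{theorem.main} controls the amount to be added.

\begin{corollary}\label{corollary.absorb}
  With the notations of Theorem~\ref{theorem.main}, let $B\in\FP$ be such that
  $B-|Y|$ is in $\sP$. Then $c\,|X/G|+rB$ is in $\sP$.
\end{corollary}

\begin{proof}
  Add $r(B-|Y|)$ to the function of Theorem~\ref{theorem.main}.
\end{proof}

\subsection{Conjugacy classes, double cosets and homomorphisms}

\begin{corollary}\label{corollary.classes}
  Let $H,K\leq G\leq\sg_n$ be given by generators. The following numbers
  satisfy \emph{(LM)} and \emph{(GP)}:
  \begin{enumerate}[(i)]
  \item the number of orbits of $G$ on the subsets of $[n]$, or on those of a
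    given size;
  \item the number $k(G)$ of conjugacy classes;
  \item the number of double cosets $H\backslash G/K$;
  \item the number of homomorphisms into $G$, up to conjugation, of a group
    given by a finite presentation.
  \end{enumerate}
  Furthermore, $k(G)+n|G|^2$ is in $\sP$.
\end{corollary}

\begin{proof}
  Item (i) is an orbit problem as it stands. For the others, write a
  permutation as its matrix, which is a string on $[n]^2$. Conjugation by $G$,
  and the action $g\mapsto hgk^{-1}$ of $H\times K$, permute the positions.
  The matrices of the elements of $G$ are recognized by
  Theorem~\ref{theorem.algorithms}(a). In (iv), use one copy of $[n]^2$ for
  each generator, and test the relators.

  In (ii), $Y$ is the set of commuting pairs. So $|G|^2-|Y|$ counts the non
  commuting pairs, and Corollary~\ref{corollary.absorb} applies with
  $B=|G|^2$.
\end{proof}

Pak and Zhang also consider the number $k_v(G)$ of conjugacy classes of a given
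size~$v$.

\begin{corollary}
  The function $(G,v)\mapsto k_v(G)$ is in $\GapP$.
\end{corollary}

\begin{proof}
  Arvind and Kurur~\cite{AK06} proved that, for a family of subgroups of
  $\sg_n$ with a polynomial time membership test, generators can be computed
  in polynomial time with an oracle in $\SPP$. This applies to centralizers in
  $G$. The union of the classes of size $v$ can thus be recognized with such
  an oracle. The proof of Theorem~\ref{theorem.main} uses $X$ only through its
  membership test, so $k_v$ is in $\GapP^{\SPP}$. This class equals
  $\GapP$~\cite{FFK94}.
\end{proof}

\section{Colourings with many colours}
\label{section.colours}

Let $G\leq\sg_n$. Denote by $N_0(G,q)$ the number of orbits of $G$ on the
colourings $x:[n]\to[q]$. Denote by $N_1(G,q)$ its number of orbits on the
pairs $(x,h)$ with $h\in G_x$, for the action $g(x,h):=(gx,ghg^{-1})$.

If $A$ is a finite group with $q$ conjugacy classes, then
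\begin{equation}\label{eq.wreath}
  k(A\wr G)=N_1(G,q).
\end{equation}
Indeed, an element of $A\wr G$ lying over $h\in G$ is determined up to
conjugation by $A^n$ by the classes of its cycle products. These classes form
an arbitrary colouring which is constant on the cycles of $h$.

\begin{theorem}\label{theorem.colours}
  On the inputs $(G,q)$ with $G\leq\sg_n$ given by generators and $q\geq 8n^2$
  given in binary, $N_0$ and $N_1$ are in $\sP$.
\end{theorem}

The colourings which use only two colours are among those counted. So (CF) for
this family would still put graph isomorphism in $\mathsf P$.

\begin{proof}
  Fix $\varepsilon\in\{0,1\}$. For $j\in[n]$, let $X_j$ be the set of
  surjections $x:[n]\to[j]$ if $\varepsilon=0$, and the set of pairs $(x,h)$
  with $x$ such a surjection and $h\in G_x$ if $\varepsilon=1$. Writing $x$ and
  $h$ as matrices makes this an orbit problem. Let $Y_j$ be its Burnside set. A
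  colouring is determined by its image, of some size $j$, together with a
  surjection onto $[j]$, and $G$ acts on the surjection only. Therefore
  \[
    N_\varepsilon(G,q)=\sum_{j=1}^n\binom qj\,|X_j/G|.
  \]
  Bijections have trivial stabilizers, so the last term is
  \[
    R:=\binom qn\frac{n!}{|G|}\geq\Bigl(\frac qn\Bigr)^n\geq(8n)^n,
  \]
  and it is in $\FP$.

  Let $Z$ be the Burnside set of the action which defines
  $N_\varepsilon(\sg_n,n)$, and set $B:=|Z|$. Each $Y_j$ is a subset of $Z$, so
  $B-|Y_j|$ is in $\sP$. Writing $p(m)$ for the number of partitions of $m$,
  we get from~\eqref{eq.burnside}
  \[
    B=n!\sum_{m_1+\dots+m_n=n}\ \prod_{i=1}^n p(m_i)^\varepsilon .
  \]
  The sum is a coefficient of the $n$-th power of a polynomial of degree $n$,
  hence $B\in\FP$. It has $\binom{2n-1}n\leq4^n/2$ terms, each at most $2^n$.
  Since $n!\leq2n^{n-2}$, we obtain $n^2B\leq(8n)^n\leq R$. Finally,
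  \[
    N_\varepsilon(G,q)=
    \sum_{j=1}^{n-1}\left(\binom qj|X_j/G|+nB\right)+\bigl(R-(n-1)nB\bigr).
  \]
  The terms of the sum are in $\sP$ by Corollary~\ref{corollary.absorb},
  uniformly in $j$. The last term is a nonnegative function in $\FP$.
\end{proof}

By~\eqref{eq.wreath}, this answers the question of Pak and Zhang for some
wreath products with no restriction on the top group.

\begin{corollary}
  The function $(A,G)\mapsto k(A\wr G)$ is in $\sP$ on the inputs where
  $G\leq\sg_n$ is arbitrary and $A$ is an abelian permutation group or a
  symmetric group, with $k(A)\geq8n^2$.
\end{corollary}

\begin{proof}
  For these groups, $q=k(A)$ is computable in polynomial time.
\end{proof}

\section{Unlabelled regular and Eulerian graphs}
\label{section.graphs}

Graphs are simple, and classes of graphs are closed under isomorphism.

\begin{theorem}\label{theorem.graphs}
  Let $\mathcal C$ be a class of graphs which is recognizable in polynomial
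  time and contains all connected regular graphs of even degree. Then the
  number of isomorphism types of $n$-vertex graphs in $\mathcal C$ is in
  $\sP$.
\end{theorem}

\begin{corollary}
  The numbers of unlabelled regular graphs, connected regular graphs, Eulerian
  graphs and two-graphs on $n$ vertices are in $\sP$.
\end{corollary}

For two-graphs, this uses the theorem of Mallows and Sloane~\cite{MS75} that,
up to isomorphism, they are as numerous as the graphs with all degrees even.

The proof of Theorem~\ref{theorem.graphs} splits $\mathcal C$ into three parts.
On the first, we compute a canonical form. The second is very small, and is
handled by Theorem~\ref{theorem.main}. The third is a large explicit family,
which plays the role of the injective colourings of
Section~\ref{section.colours}.

Finitely many values do not affect membership in $\sP$, so we assume throughout
that $n$ is large. We set $N:=\binom n2$ and $t:=\lceil(\log n)^3\rceil$.

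\subsection{Refinement by parities}

Canonical forms for most graphs are classically obtained by refining partitions
according to degrees; see~\cite{BK79}. We count neighbours modulo $2$, so that
failure becomes a linear condition.

Let $\Gamma$ be a graph on $[n]$ and $v$ be a vertex. Start with the ordered
partition $(\{v\},[n]\setminus\{v\})$. Attach to each vertex the list of the
parities of its numbers of neighbours in the current cells. Split each cell
according to these lists, and order the pieces lexicographically. Repeat until
no cell splits, and call the result $\pi_v$. This takes polynomial time and
commutes with isomorphisms.

We say that $\Gamma$ is \emph{easy} if some $\pi_v$ has more than $n-t$ cells,
and \emph{hard} otherwise.

\begin{lemma}\label{lemma.easy}
  Easy graphs have a canonical form computable in polynomial time.
\end{lemma}

\begin{proof}
  Take $v$ such that $\pi_v$ has more than $n-t$ cells. The union $D$ of the
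  cells which are not singletons has fewer than $2t$ elements. Number the
  vertices outside $D$ first, in the order of their cells. Colour each vertex
  of $D$ by its list of adjacencies to these numbered vertices. Then number the
  vertices of $D$ in any way compatible with the lexicographic order of the
  colours.

  Two such numberings differ by an element of the product $H$ of the symmetric
  groups of the colour classes. This group preserves all the adjacencies which
  are not inside $D$. Replace the graph induced on $D$ by its canonical form
  for the action of $H$ on pairs, generated by adjacent transpositions. By
  Theorem~\ref{theorem.algorithms}(d), this takes time
  $\exp((\log t)^{O(1)})=n^{o(1)}$.

  The resulting graph is isomorphic to $\Gamma$, and depends only on the
  isomorphism type of $(\Gamma,v)$. Output the least of these graphs over all
  admissible $v$.
\end{proof}

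\subsection{Compression of the hard graphs}

Identify a graph with its adjacency matrix $M$ over $\F_2$, that is, with an
alternating form on $\F_2^n$. For a subspace $U$ of $\F_2^n$, the graphs with
$MU\subseteq U$ form a subspace $\mathcal A(U)$ of $\F_2^N$. A basis of it can
be computed in polynomial time.

\begin{lemma}\label{lemma.codim}
  Set $a:=\min(\dim U,n-\dim U)$. The codimension of $\mathcal A(U)$ is at
  least $a(n-a)-a(a+1)/2$.
\end{lemma}

\begin{proof}
  Let $U^\perp$ be the orthogonal of $U$ for the standard scalar product. Then
  $MU\subseteq U$ if and only if $w^{\mathsf T}Mu=0$ for all $u\in U$ and
  $w\in U^\perp$. So the codimension is the dimension of the span of the
  products $u\wedge w$ in $\Lambda^2\F_2^n$.

  Set $s:=\dim(U\cap U^\perp)\leq a$. Extend a basis of $U\cap U^\perp$ to a
  basis of $U$ and to a basis of $U^\perp$; their union is linearly
  independent. Of the $a(n-a)$ products of a vector of the first basis by a
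  vector of the second, $s$ vanish and $\binom s2$ are repetitions. The others
  are linearly independent.
\end{proof}

\begin{proposition}\label{proposition.hard}
  Set $L:=N-\lceil tn/6\rceil$. There is an injection from the hard graphs on
  $[n]$ into $\{0,1\}^L$ which can be computed and inverted in polynomial time,
  and whose image is recognizable in polynomial time.
\end{proposition}

\begin{proof}
  Let $\Gamma$ be hard, and let $U_v$ be the span of the characteristic vectors
  of the cells of $\pi_v$. It contains the unit vector $e_v$. Since no cell of
  $\pi_v$ splits, $MU_v\subseteq U_v$. We distinguish two cases, recorded by
  the first bit of the code.

  \emph{Case 1: some $\pi_v$ has at least $t$ cells.} Take the least such $v$.
  As $\Gamma$ is hard, the parameter $a$ of $U_v$ satisfies $t\leq a\leq n/2$.
  By Lemma~\ref{lemma.codim}, $\mathcal A(U_v)$ has codimension at least
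  $a(n/4-1/2)\geq tn/5$. Write down $\pi_v$, and then the coordinates of
  $\Gamma$ in the basis of $\mathcal A(U_v)$ computed from $\pi_v$. This takes
  at most $n\lceil\log n\rceil+N-tn/5$ bits.

  \emph{Case 2: every $\pi_v$ has fewer than $t$ cells.} The space
  $U:=U_1+\dots+U_t$ satisfies $MU\subseteq U$, contains $e_1,\dots,e_t$, and
  has dimension $a\leq t^2\leq n/2$. By Lemma~\ref{lemma.codim},
  $\mathcal A(U)$ has codimension at least $an-2a^2$. Write down $a$, then
  $a-t$ vectors completing $e_1,\dots,e_t$ to a basis of $U$, chosen by a fixed
  rule, and then the coordinates of $\Gamma$ in the basis of $\mathcal A(U)$
  computed from them. The number of bits is at most
  \[
    \lceil\log n\rceil+(a-t)n+(N-an+2a^2)\leq N-tn+2t^4+\lceil\log n\rceil .
  \]

  In both cases the code has at most $L$ bits for large $n$, and we pad it with
  zeros. Decoding is linear algebra. To test whether a word is in the image,
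  decode it, check that the graph obtained is hard, and encode it again.
\end{proof}

\subsection{A large explicit family of regular graphs}

The next lemma adapts to graphs the balancing method of Knuth~\cite{Knu86}, in
the form of exchanges between lines used for arrays in~\cite{TER99}.

\begin{lemma}\label{lemma.balance}
  Let $(d_v)_{v\in V}$ be integers indexed by an ordered set $V$, any two of
  which differ by at most $1$. From a graph $H$ on $V$ with
  $\frac12\sum_v d_v$ edges, one can compute in polynomial time a graph $H'$ on
  $V$ with degrees $d_v$, and a list of at most $|V|$ triples of vertices. From
  $H'$ and this list, one can recover $H$ in polynomial time.
\end{lemma}

\begin{proof}
  Suppose that some degree is wrong. Take the least $u$ with $\deg u>d_u$ and
  the least $u'$ with $\deg u'<d_{u'}$. Run through the vertices
  $w\notin\{u,u'\}$ in order, and exchange the adjacency of $uw$ with that of
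  $u'w$. An exchange alters $\deg u$ by at most $1$, and alters no degree
  outside $\{u,u'\}$. After all of them, $u$ would have the former degree of
  $u'$, which is at most $d_{u'}-1\leq d_u$. So there is a first $w$ after
  which $\deg u=d_u$. Stop there, record $(u,u',w)$, and start a new round.

  Each round corrects one more degree and preserves the correct ones. There are
  thus at most $|V|$ rounds. A round is undone by repeating its exchanges,
  which are specified by its triple.
\end{proof}

\begin{proposition}\label{proposition.family}
  There is a class $\mathcal R$ of connected regular graphs of even degree,
  recognizable in polynomial time, whose number $R(n)$ of isomorphism types on
  $n$ vertices is in $\FP$ and satisfies $\log R(n)\geq N-O(n\log^2n)$.
\end{proposition}

\begin{proof}
  We balance an arbitrary graph by Lemma~\ref{lemma.balance}. A few extra
  vertices then store both the list of triples and the names of the original
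  vertices.

  \emph{Parameters.} Set $\ell:=\lceil\log n\rceil$, $s:=8\ell+3$ and
  $z_0:=2\sum_{i=1}^s(i+1)$. Let $d$ be the largest even integer with
  $2d\leq n-z_0$. Set $V:=\{0,\dots,2d-1\}$ and $z:=n-2d$, so that
  $0\leq z-z_0\leq3$ and $z=O(\log^2n)$. Divide $z$ extra vertices into sets
  $Z_i^+,Z_i^-$, for $1\leq i\leq s$. For $i<s$ both have size $i+1$, and
  $0\leq|Z_s^+|-|Z_s^-|\leq1$. In particular $|Z_s^\pm|\geq s+1$.

  We shall choose distinct $d$-element subsets $S_1,\dots,S_s$ of $V$, all
  containing $0$, with $S_s=\{0,\dots,d-1\}$. The neighbourhood of each vertex
  of $Z_i^+$ will be $S_i$, and that of each vertex of $Z_i^-$ will be
  $V\setminus S_i$. Whatever the other $S_i$ are, a vertex $v\in V$ then has
  $\lceil z/2\rceil$ extra neighbours if $v<d$, and $\lfloor z/2\rfloor$
  otherwise. Let $d_v$ be $d$ minus this number. Then
  $m:=\frac12\sum_vd_v=d(2d-z)/2$ is an integer.

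  \emph{Construction.} Let $H$ be any graph on $V$ with $m$ edges.
  Lemma~\ref{lemma.balance} gives a graph $H'$ with degrees $d_v$, and a list
  of triples. Padded with triples $(0,0,0)$, the list is a word of $6\ell d$
  bits. For a binary word $w=w_0\cdots w_{d-1}$ with $w_0=0$, set
  \[
    T(w):=\{j:w_j=0\}\cup\{j+d:w_j=1\}.
  \]
  The sets $S_1,\dots,S_s$ are, in this order:
  \begin{itemize}
  \item $S_i:=\{0\}\cup(\{d,\dots,2d-1\}\setminus\{d+i\})$, for $i=1,2$;
  \item the \emph{naming sets}: for each $b\geq0$ with $2^b<d$, the set $T(w)$
    where $w_j$ is the $b$-th binary digit of $j$;
  \item the \emph{storage sets} $T(w)$, which fill the remaining places before
    $S_s$; here $w$ consists of $011$, then the rank of the set on $\ell$ bits,
    then the next $d-\ell-3$ bits of the list, completed with zeros;
  \item $S_s=T(0\cdots0)$.
  \end{itemize}
  There are at least $7\ell$ storage sets, which is enough to hold the list for
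  large $n$. The sets $S_i$ are distinct. Indeed, $S_1$ and $S_2$ contain both
  $0$ and $d$, unlike any $T(w)$; the words of the naming sets are nonzero and
  distinct, and none has $w_1=w_2=1$; and the storage sets differ by their
  ranks.

  Let $\Gamma(H)$ be $H'$ with the extra vertices attached. It is $d$-regular.
  It is connected, because $Z_s^+$ and $Z_s^-$ connect each half of $V$, and
  $Z_1^+$ joins the two halves. Let $\mathcal R$ be the class of the graphs
  isomorphic to some $\Gamma(H)$.

  \noindent\textbf{Claim.} The labelled graph $H$ can be computed in polynomial
  time from any isomorphic copy of $\Gamma(H)$.

  Two vertices of $V$ are separated by $S_s$ or by a naming set. They have
  neighbours among the extra vertices, whereas extra vertices have none. So the
  classes of at least two vertices with equal neighbourhoods are exactly the
  sets $Z_i^\pm$. This identifies $V$. The sizes of the classes identify, for
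  each $i$, the unordered partition $\Pi_i:=\{S_i,V\setminus S_i\}$.

  For $i=1,2$, the singleton blocks of the common refinement of $\Pi_i$ and
  $\Pi_s$ are $\{0\}$ and $\{d+i\}$. This identifies the vertex $0$, and hence
  each $S_i$, as the block of $\Pi_i$ containing $0$. Now $S_s$ and the naming
  sets give the name of every vertex of $V$. We read off $H'$ and the list, and
  recover $H$. This proves the claim.

  To recognize $\mathcal R$, run this procedure and reject if a step fails or
  if $H$ does not have $m$ edges. Otherwise, compare the input with $\Gamma(H)$
  under the numbering found. By the claim, distinct graphs $H$ give non
  isomorphic graphs $\Gamma(H)$. Therefore
  \[
    R(n)=\binom{N'}m,\qquad\text{where } N':=\binom{2d}2 .
  \]
  We have $N-N'\leq zn$ and $0\leq N'/2-m=d(z-1)/2\leq zn$. The central
  binomial coefficient is at least $2^{N'}/(N'+1)$. Between $N'/3$ and $N'/2$,
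  consecutive binomial coefficients differ by a factor at most $2$. Hence
  $\log R(n)\geq N-2zn-\log(N'+1)$.
\end{proof}

\subsection{Absorbing the hard graphs}

\begin{proof}[Proof of Theorem~\ref{theorem.graphs}]
  By assumption, $\mathcal R\subseteq\mathcal C$. Let $E(n)$ be the number of
  isomorphism types of easy $n$-vertex graphs in
  $\mathcal C\setminus\mathcal R$. It counts those such graphs which are equal
  to their canonical form, so it is in $\sP$ by Lemma~\ref{lemma.easy}.

  Let $X$ be the set of hard graphs on $[n]$ in
  $\mathcal C\setminus\mathcal R$. With the action of $\sg_n$ on pairs, this is
  an orbit problem. By Proposition~\ref{proposition.hard}, its Burnside set $Y$
  is in bijection with a subset of $\{0,1\}^L\times\sg_n$ recognizable in
  polynomial time. Thus $B-|Y|$ is in $\sP$ for $B:=2^Ln!$, and
  $|X/\sg_n|+nB$ is in $\sP$ by Corollary~\ref{corollary.absorb}.

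  Now $\log(nB)\leq N-\frac16n\log^3n+O(n\log n)$. By
  Proposition~\ref{proposition.family}, $R(n)-nB$ is therefore nonnegative for
  large $n$, and it is in $\FP$. The number that we want is
  \[
    E(n)+\bigl(|X/\sg_n|+nB\bigr)+\bigl(R(n)-nB\bigr),
  \]
  a sum of three functions in $\sP$.
\end{proof}

\end{document}
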